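\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}

\title{Subexponential approximation for scheduling\\ on a machine with varying speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the total weighted completion time on one machine whose speed is a known function of time or, equivalently, the problem $1||\sum w_jf(C_j)$ for an arbitrary non-decreasing $f$. Megow and Verschae gave an efficient PTAS whose dependence on the accuracy is $2^{\tilde\OO(\e^{-2})}$. We give a deterministic scheme with running time $2^{\tilde\OO(\e^{-2/3})}\,n+\OO(n\log n)$, which is subexponential in $1/\e$. It rests on a geometric fact: in a suitable near-optimal schedule, early and late jobs can be told apart by a few lines in the volume--weight plane.

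The natural next target is $2^{\tilde\OO(\sqrt{1/\e})}$, the optimal bound for $\ell_q$-norm load balancing. We show that it cannot be reached. Under the Exponential Time Hypothesis, no scheme runs in time $2^{\OO(\e^{-0.501})}$ times a polynomial, even for a machine with two speeds.
\end{abstract}

\paragraph{Key words:} scheduling, varying speed, generalized cost functions, approximation schemes, Exponential Time Hypothesis

\section{Introduction}

A machine that is shared, throttled or shut down for maintenance does not work at a constant rate. Even when its speed is known in advance, this makes the weighted sum of completion times $\sum_j w_jC_j$ much harder to minimize. At constant speed it suffices to sort the jobs, whereas two alternating speeds make the problem strongly NP-hard. An efficient PTAS exists, so the remaining question is how the running time must grow with the accuracy $1/\e$.

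The usual design of such a scheme distinguishes $\Omega(1/\e)$ classes of rounded jobs and records a decision for each class. This gives at least $2^{\Omega(1/\e)}$ states. Coarser rounding is dangerous here, since a tiny excess of work before a slow period can delay a job arbitrarily. We show that far fewer states suffice nevertheless, and we prove a limit on further progress.

\subsection*{Previous work}

The problem is equivalent to minimizing $\sum_j w_jf(C_j)$ at unit speed, and it is strongly NP-hard already for two speed values~\cite{HJ,WSC}. Epstein et al.~\cite{Eetal} obtained a $(4+\e)$-approximation, and Stiller and Wiese~\cite{SW} a PTAS for non-decreasing speeds. Megow and Verschae~\cite{MV} treated arbitrary speeds, with running time
\[
2^{\OO(\e^{-2}\log^3(1/\e))}\cdot n\log\textstyle\sum_jw_j .
\]
To our knowledge this is the best published bound. They describe a schedule by the weight that remains at each time and run a dynamic program over a small, speed-independent family of job sets. We take over both ideas. Their method has also been applied to time-of-use tariffs~\cite{CMRSV}. For job-dependent cost functions there are a $(4+\e)$-approximation~\cite{CMSV} and quasi-polynomial algorithms~\cite{AHMVW,ARW}, which do not yield a faster scheme for a common cost function.

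For some parallel machine problems the dependence on $\e$ is essentially settled under the Exponential Time Hypothesis (ETH). It is $2^{\tilde\OO(1/\e)}$ for the makespan~\cite{CJZ,JKV}. Chen, Tao, and Verschae~\cite{CTV} showed that it is $2^{\tilde\OO(\sqrt{1/\e})}$ for the $\ell_q$-norm of the loads.

\subsection*{Our results}

In Section~\ref{sec:ptas} we give a deterministic $(1+\e)$-approximation for arbitrary speed functions with running time
\[
2^{\OO(\e^{-2/3}\log^9(1/\e))}\cdot n+\OO(n\log n)
\]
(Theorem~\ref{thm:ptas}). Apart from lowering the exponent from $2$ to $2/3$, this makes the number of operations independent of the size of the weights. We never round work volumes. In the analysis we exchange two pairs of jobs to create a little slack, and then rearrange many jobs so as to minimize cost plus a smooth penalty for using the slack. The minimizer satisfies a monotonicity inequality, and this inequality gives its sets of unfinished jobs short descriptions.

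One might expect the right exponent to be $1/2$. If a reduction uses $n$ jobs of similar size and identifies them by their sizes, then these differ by relative amounts of about $1/n$, and confusing them changes the objective by a fraction of about $1/n^2$. In Section~\ref{sec:lower} we refute this expectation under ETH (Theorem~\ref{thm:lower}). Our reduction controls the positions of polynomially more jobs than there are distinguishable sizes. The two bounds do not meet: they place the optimal exponent between $0.501$ and $2/3$.

\section{Model and preliminaries}

\subsection{Problem definition}

The input is a set $J$ of $n$ jobs with volumes $v_j>0$ and weights $w_j>0$. (Jobs of volume zero can go first, and jobs of weight zero last.) An oracle returns the time $f(v)$ by which the machine has done $v$ units of work. We use only that $f$ is non-negative and non-decreasing. A schedule is an order of $J$, and $C_j$ is the value of $f$ at the total volume of $j$ and its predecessors. Running times count arithmetic operations, comparisons and oracle calls.

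\subsection{From schedules to plans}

\begin{definition}
A \emph{plan} for a job set $X$ is a vector $d\in\mathbb R_{\ge0}^X$ of due dates. Its \emph{tail} at time $t\ge0$ is $T_d(t)=\{j\in X:d_j>t\}$, and its cost is
\[
c(d)=\sum_{j\in X}w_jd_j=\int_0^\infty w(T_d(t))\,dt .
\]
A plan $d'$ \emph{covers} $d$ if $v(T_{d'}(t))\ge v(T_d(t))$ for all $t\ge0$.
\end{definition}

Covering is transitive. Replacing the due dates of a subset of the jobs by a covering plan for that subset gives a covering plan. So does swapping two due dates in such a way that the job of larger volume gets the later one.

The \emph{greedy order} sorts jobs by non-increasing $v_j/w_j$, with a fixed rule for ties. The \emph{greedy plan} $\hat d$ of $d$ is the plan whose tail at $t$ is the shortest prefix of this order with volume at least $v(T_d(t))$. It covers $d$, and the two plans have the same tails outside $[\min_jd_j,\max_jd_j)$. The next lemma is the usual reduced-cost bound for the knapsack problem; see, e.g.,~\cite{BZ}.

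\begin{lemma}\label{lm:greedy}
Let $T=T_d(t)\neq\emptyset$ and $\hat T=T_{\hat d}(t)$. Let $\rho$ be the ratio $v_k/w_k$ of the last job $k$ of $\hat T$, and let $u_j=w_j-v_j/\rho$. Then
\[
0\le\sum_{j\in T}\max\{u_j,0\}+\sum_{j\in X\setminus T}\max\{-u_j,0\}\le w(T)-w(\hat T)+\max_{j\in X}w_j .
\]
\end{lemma}
\begin{proof}
The set $\hat T$ contains all jobs with $u_j<0$ and none with $u_j>0$. Hence the middle expression equals $u(T)-u(\hat T)=w(T)-w(\hat T)+(v(\hat T)-v(T))/\rho$. Moreover, $v(\hat T)-v(T)\le v_k=\rho w_k$.
\end{proof}

\section{A subexponential scheme for given speeds}\label{sec:ptas}

Let $\e$ be a sufficiently small power of $1/8$, and put
\[
K=\e^{-2/3},\qquad L=\log_2(1/\e).
\]
We aim at the ratio $1+\OO(\e L^3)$ and rescale $\e$ at the end.

\subsection{Dynamic program}

The \emph{length} of a chain $J=S_0\supseteq S_1\supseteq\dots\supseteq S_k=\emptyset$ is
\[
\sum_{i=1}^k w(S_{i-1}\setminus S_i)\,f(v(J\setminus S_i)).
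\]
Processing the sets $S_{i-1}\setminus S_i$ one after another costs at most this length. Inserting a set into a chain does not increase the length.

\begin{observation}\label{obs:chain}
If a plan $d$ covers the vector $C$ of completion times of some schedule, then $J$ and the tails of $d$ form a chain of length at most $c(d)$.
\end{observation}
\begin{proof}
A job $j$ with $d_j=t$ contributes $w_jf(v(J\setminus T_d(t)))$ to the length. We have $0<v(J\setminus T_d(t))\le v(J\setminus T_C(t))$, and $J\setminus T_C(t)$ is a prefix of the schedule that is complete at time $t$. So the contribution is at most $w_jt$.
\end{proof}

A shortest chain within a given family of sets can be found by dynamic programming. We therefore look for a small family that contains all tails of a cheap plan covering an optimal schedule.

\subsection{Sparse weight classes}

We first reduce the number of jobs of similar weight. To \emph{glue} two jobs is to replace them by one job with their total volume and weight. Sets and plans of glued jobs are also regarded as sets and plans of the original jobs.

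\begin{lemma}\label{lm:glue}
In time $\OO(n\log n)+n\,\mathrm{poly}(1/\e)$ we can glue jobs and partition the resulting jobs into at most $n$ classes $X_1,X_2,\dots$ with the following properties: (i) $|X_i|\le2\e^{-2}$; (ii) the weights in $X_i$ lie in $[\omega_i,2\omega_i)$, where $\omega_{i+1}\ge2\omega_i$; (iii) every plan $d$ for $J$ is covered by a plan for the new jobs of cost at most $(1+\OO(\e L))c(d)$.
\end{lemma}
\begin{proof}
Store the jobs in a heap by weight. In step $i$, let $\omega=\omega_i$ be the least weight, and extract the set $Y$ of jobs with weight below $2\omega$. Divide $[\omega,2\omega)$ into $1/\e$ equal cells. From each cell put the $1/\e$ jobs of largest volume into $X_i$, or all of them if there are fewer. Sort the other jobs of $Y$ in greedy order, glue them in consecutive pairs, and return the pairs to the heap. An unpaired job joins $X_i$. There are fewer than $n$ gluings, and (i), (ii) and the running time follow.

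For (iii) we adapt the plan in each step that glues jobs. Regard the due dates of $Y$ as positions $1,2,\dots$, the latest first. For $s=1,\dots,1/\e$, swap the job in position $s$ with the job of largest volume from its cell in the positions $s,s+1,\dots$. Afterwards the first $1/\e$ positions hold jobs of $X_i$. Each swap adds at most $\e\omega$ to the weight of the tails that contain position $s$ and does not affect the others. So a tail of weight $W$ gains at most $\min\{\e W,\omega\}$.

Next apply the greedy plan to the jobs in the other positions, and raise the due date of the second job of each pair to that of the first. A prefix of the greedy order splits at most one pair, so by Lemma~\ref{lm:greedy} a tail gains at most $4\omega$. Only tails with more than $1/\e$ jobs of $Y$ change. All these operations give covering plans.

Now fix $t$, and let $W$ be the largest weight that the tail at $t$ ever has. Step $i$ adds at most $5\min\{\e W,\omega_i\}$, and nothing if $\omega_i>W$. By (ii) the total is $\OO(\e LW)$. Hence $W$ is at most $1+\OO(\e L)$ times the initial weight.
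\end{proof}

\subsection{Localization}\label{sec:local}

We now treat one class. Let $X$ be a set of at most $2\e^{-2}$ jobs with weights in $[1,2]$, and let $d\in[0,1]^X$ be a plan. Our goal is to modify $d$ so that the tail at some time $\theta\in[1/3,2/3]$ has a short description. A \emph{description} is a bit string from which a fixed deterministic decoder computes the set in time $\mathrm{poly}(1/\e)$. The decoder knows $X$ and $\e$, but not $d$. Naming a job takes $\OO(L)$ bits.

If $c(\hat d)\le(1+2\e)c(d)$, we can use $\hat d$, whose tails are greedy prefixes. Otherwise $2\e c(d)<c(\hat d)-c(d)\le2$ by Lemma~\ref{lm:greedy}, so $c(d)<1/\e$. The function $w(T_d(t))-w(T_{\hat d}(t))+2$ is non-negative and has integral at most $2$ over $[0,1]$. We fix a time $\theta\in[1/3,2/3]$ at which it is at most $6$. If $|T_d(\theta)|\le3K$, we can list this tail. We call these two cases \emph{easy}.

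In the remaining case $K\le c(d)<1/\e$. Let $\eta$ be the power of two in $[\e c(d),2\e c(d))$, so that
\[
\e^{1/3}\le\eta\le1 .
\]
Scale the volumes so that $\rho=1$ in Lemma~\ref{lm:greedy} at time $\theta$. By that lemma, among the jobs with $|w_j-v_j|>1/K$, the sign of $w_j-v_j$ determines membership in $T_d(\theta)$ with at most $6K$ exceptions. Thus $\OO(KL)$ bits describe $\eta$, the scaling, and the part of $T_d(\theta)$ outside
\[
Z_0=\{j\in X:|w_j-v_j|\le1/K\}.
\]

We deal with $Z_0$ mainly by permuting due dates, which preserves the cardinalities of all tails. For $0<x\le1$ define the window $I_x=[\theta-x,\theta+x]\cap[0,1]$.

\begin{observation}\label{obs:noise}
Consider two permutations of $d$ whose tails agree outside $I_x$. If every weight is increased by an amount in $[0,\e]$, the difference of their costs changes by at most $12x\eta$.
\end{observation}
\begin{proof}
The change is at most $\e\int_{I_x}|T_d(t)|\,dt$. If $x\ge1/6$, the integral is at most $c(d)\le6xc(d)$. Otherwise $|T_d(t)|\le c(d)/t\le6c(d)$ on $I_x$, and the integral is at most $12xc(d)$.
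\end{proof}

\subsection{Separating early from late jobs}

We need a geometric lemma. The first part of its proof is the extension theorem for monotone sets of Debrunner and Flor~\cite{DF}, in the finite case.

\begin{lemma}\label{lm:lines}
Consider finitely many real quadruples $(q_j,y_j,w_j,e_j)$ with $0\le y_j\le Y$ and
\begin{equation}\label{eq:mono}
(y_i-y_j)(q_i-q_j)\ge(w_i-w_j)(e_i-e_j)\qquad\text{for all }i,j .
\end{equation}
Let $\sigma\in\mathbb R$, and let $R_1,\dots,R_m\subseteq[0,1]$ be closed intervals with disjoint interiors. Then there are affine functions $\ell_k$ and numbers $\mu_k\ge0$ with $\sum_k\sqrt{\mu_k}\le\sqrt Y$ such that
\[
(e_j-\sigma)(w_j-\ell_k(q_j))\le\mu_k\qquad\text{whenever }q_j\in R_k .
\]
\end{lemma}
\begin{proof}
We claim that for every $q$ we can add a quadruple $(q,y,w,\sigma)$ that preserves \eqref{eq:mono}, with $(y,w)$ in the convex hull of the points $(y_j,w_j)$. The required inequalities are affine in $(y,w)$. By the minimax theorem it suffices to satisfy any one convex combination of them. Given its coefficients $\alpha_j$, take $(y,w)=\sum_j\alpha_j(y_j,w_j)$. Then
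\begin{multline*}
\sum_j\alpha_j\big[(y-y_j)(q-q_j)-(w-w_j)(\sigma-e_j)\big]\\
=\frac12\sum_{i,j}\alpha_i\alpha_j\big[(y_i-y_j)(q_i-q_j)-(w_i-w_j)(e_i-e_j)\big]\ge0 .
\end{multline*}

Add such a quadruple for each distinct endpoint of the intervals, one after another. By \eqref{eq:mono}, $y$ is non-decreasing in $q$ among the added quadruples. Let $(q',y',w',\sigma)$ and $(q'',y'',w'',\sigma)$ belong to $R_k=[q',q'']$, and let $\ell_k$ interpolate $w'$ and $w''$. For $q_j=(1-s)q'+sq''$ with $s\in[0,1]$, inequality \eqref{eq:mono} gives
\[
(e_j-\sigma)(w_j-w')\le s|R_k|(y_j-y'),\qquad
(e_j-\sigma)(w_j-w'')\le(1-s)|R_k|(y''-y_j).
\]
Adding these with factors $1-s$ and $s$ proves the assertion for $\mu_k=|R_k|(y''-y')$. The lengths $|R_k|$ sum to at most $1$ and the differences $y''-y'$ to at most $Y$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The next lemma is the main step. We keep the setting of Section~\ref{sec:local}, but $d$ may now be any permutation of the original plan.

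\begin{lemma}\label{lm:round}
Let $Z\subseteq Z_0$ be a non-empty set, known to the decoder, whose due dates lie in $I_x$. Let $\sigma\in\mathbb R$. We can permute the due dates of $Z$ and mark $\Omega(|Z|/L)$ of its jobs as \emph{early} or \emph{late} such that
\begin{enumerate}
\item[(i)] the new plan covers the old one and costs at most $50x\eta$ more,
\item[(ii)] early jobs are due strictly before $\sigma+x/4$ and late jobs strictly after $\sigma-x/4$, and
\item[(iii)] the marks have a description of $\OO(KL^{3/2})$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
First replace $d$ by a cheapest covering plan that permutes the due dates of $Z$. By transitivity, we may then assume:
\begin{equation}\label{eq:min}
\text{no plan that permutes the due dates of $Z$ and covers $d$ is cheaper than $d$.}
\end{equation}

\emph{Step 1: choosing a group.} Divide the volume range $[0,3)$ into intervals of length $\eta$. This partitions $Z$ into $3/\eta$ \emph{types}. Within a type, weights differ by at most $\eta+2/K\le3\eta$. In each type, let $a$ be a job of least volume among those due after $\sigma$, and let $b$ be a job of largest volume among those due by $\sigma$. We give these jobs to the decoder, or say that they do not exist. This takes $\OO(L/\eta)$ bits.

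Call a job $j$ of the type \emph{plain} if $a$ or $b$ does not exist, or $v_j<v_a$, or $v_j>v_b$. Any other job has \emph{depth} $\min\{v_j-v_a,v_b-v_j\}$. Over all types we form $\OO(L)$ groups: the plain jobs, the jobs of depth below $\e$, and the jobs of depth in $[\tau,2\tau)$ for each $\tau=\e,2\e,4\e,\dots,\eta$. We name the largest group $G$ and will mark a constant fraction of it.

If $G$ is the plain group, the decoder already knows which of its jobs are due after $\sigma$.

Suppose that $G$ is the group of depth below $\e$. Its weights lie in $\OO(1/\eta)$ intervals of length $\OO(1/K)$. So, rounded down to multiples of $\e$, they take $\OO(1/(\eta K\e))=\OO(K)$ values. For each value, permute the due dates so that larger volumes are due later. The result covers $d$, and by Observation~\ref{obs:noise} it costs at most $12x\eta$ more. For each value we give the number of jobs due after $\sigma$, which determines these jobs.

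It remains to treat depths in $[\tau,2\tau)$. Let $m=CK\sqrt L$ for a large constant $C$. If $|G|\le2m$, we spend one bit on each job. So assume $|G|>2m$.

\emph{Step 2: creating slack.} If the job of $G$ with the latest due date is due after $\sigma$, swap it with the job $b$ of its type. If the job with the earliest due date is due by $\sigma$, swap it with the job $a$ of its type. These swaps involve distinct jobs, and each gives the later date to a job whose volume is larger by at least $\tau$. The resulting plan $d^+$ covers $d$, and $c(d^+)\le c(d)+2\cdot3\eta\cdot2x=c(d)+12x\eta$. Moreover,
\begin{equation}\label{eq:slack}
v(T_{d^+}(t))\ge v(T_d(t))+\tau\qquad\text{for }\min_{j\in G}d_j\le t<\max_{j\in G}d_j ,
\end{equation}
by the first swap if $t\ge\sigma$ and by the second if $t<\sigma$. We name the at most two swapped jobs of $G$ and remove them from $G$.

\emph{Step 3: perturbing the weights.} The volumes in $G$ lie in $12/\eta$ intervals of length $\tau/2$, four for each type. Partition $G$ accordingly into \emph{strips}. If the interval of job $j$ starts at $v_0$, put $q_j=(v_j-v_0)/\tau\in[0,1/2]$. Sort each strip by volume and cut it into \emph{runs} of $3\lceil|G|/m\rceil\le6|G|/m$ consecutive jobs, leaving one shorter remainder. Cut each run into consecutive triples.

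In a triple $1,2,3$ write $q_2=(1-s)q_1+sq_3$ with $s\in[0,1]$. Choose $\tilde w_2\in\{w_2,w_2+\e\}$ at distance at least $\e/2$ from $(1-s)w_1+sw_3$. All other jobs keep $\tilde w_j=w_j$. Then
\begin{equation}\label{eq:triple}
\text{for every affine $\ell$, each triple has a job with }|\tilde w_j-\ell(q_j)|\ge\e/4 .
\end{equation}
The decoder can carry out this step by itself. We write $\tilde c$ for the cost under the weights $\tilde w$.

\emph{Step 4: minimizing a potential.} Consider the plans $e$ obtained from $d^+$ by permuting the due dates of $G$. Let $t$ range over the set of these dates, let $\lambda=4\ln(2\e^{-2})$, and put
\[
z_t(e)=\frac{v(T_{d^+}(t))-v(T_e(t))}{\tau},\qquad
\Psi(e)=\frac1\lambda\ln\sum_t\exp(\lambda z_t(e)).
\]
At the latest date $z_t=0$, so $0\le\max_tz_t(e)\le\Psi(e)$. Also $\Psi(d^+)\le1/4$. Call $e$ \emph{admissible} if $\max_tz_t(e)\le1$. By \eqref{eq:slack}, admissible plans cover $d$.

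Let $P=100x\eta$, and let $e$ minimize $\tilde c+P\Psi$ among the admissible plans. We compare it with $d^+$ and apply Observation~\ref{obs:noise}:
\[
c(e)+P\Psi(e)\le c(d^+)+12x\eta+P/4\le c(d)+P/2 .
\]
Hence $e$ satisfies (i), and it will be our new plan. Since $c(e)\ge c(d)$ by \eqref{eq:min}, we also get $\Psi(e)\le1/2$. Therefore $e$ remains admissible when any two jobs $i,j$ of one strip are swapped.

Such a swap changes $\tilde c$ by $-(\tilde w_i-\tilde w_j)(e_i-e_j)$ and changes $z_t$ by $(q_i-q_j)(\mathbf 1_{t<e_i}-\mathbf 1_{t<e_j})$. As a function of $z$, the potential $\Psi$ has a probability vector as its gradient, and its second derivative in a direction $h$ is at most $\lambda\|h\|_\infty^2$. Let $\pi$ be the gradient at $z(e)$, and let $M_j=\sum_{t<e_j}\pi_t$. The minimality of $e$ gives
\[
(\tilde w_i-\tilde w_j)(e_i-e_j)\le P(q_i-q_j)(M_i-M_j)+\frac{P\lambda}2(q_i-q_j)^2 .
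\]
Thus the quadruples $(q_j,y_j,\tilde w_j,e_j)$ of each strip satisfy \eqref{eq:mono}, where $y_j=P(M_j+\lambda q_j/2)\in[0,P\lambda]$.

\emph{Step 5: marking.} Apply Lemma~\ref{lm:lines} to each strip and the intervals spanned by its runs. Call run $k$ \emph{bad} if $\mu_k\ge x\e/16$. A strip has at most $\sqrt{16P\lambda/(x\e)}=40\sqrt{\lambda\eta/\e}$ bad runs. Since $\eta\ge\e^{1/3}$, the total number of bad runs and remainders is
\[
\OO\big(\sqrt{L/(\eta\e)}\big)=\OO(K\sqrt L).
\]
For large $C$ this is at most $m/12$, so the other runs contain at least half of $G$.

In each of these runs, mark $j$ early if $\tilde w_j-\ell_k(q_j)\ge\e/4$ and late if $\tilde w_j-\ell_k(q_j)\le-\e/4$. Lemma~\ref{lm:lines} gives (ii), and by \eqref{eq:triple} at least $|G|/6$ jobs are marked. The marks in a run are two subsets of the known points $(q_j,\tilde w_j)$, each cut off by a halfplane. There are $\OO(|X|^2)$ such subsets, and they can be listed in polynomial time. So $\OO(L)$ bits suffice for each of the at most $m$ runs, which proves (iii).
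\end{proof}

\begin{lemma}\label{lm:cut}
Let $X$ have at most $2\e^{-2}$ jobs, with weights in $[1,2]$. In time $2^{\OO(KL^{9/2})}$ we can construct a family $\mathcal C(X)$ with the following property. Every plan $d\in[0,1]^X$ is covered by a plan $d'\in[0,1]^X$ of cost at most $(1+\OO(\e L^2))c(d)$ such that $T_{d'}(\theta)\in\mathcal C(X)$ for some $\theta\in[1/3,2/3]$.
\end{lemma}
\begin{proof}
We show that $T_{d'}(\theta)$ has a description of $\OO(KL^{9/2})$ bits. The family consists of the outputs of the decoder on all strings of that length.

The easy cases need no further argument. Otherwise we maintain a set $Z$ of undecided jobs with due dates in $I_x$, starting with $Z=Z_0$ and $x=1$. A \emph{pass} applies Lemma~\ref{lm:round} with a fixed $\sigma$ to the unmarked jobs until none is left. This takes $\OO(L^2)$ applications, and marked jobs keep their dates during the pass.

Make a pass with $\sigma=\theta+x/4$. The late jobs are due after $\theta$ and are thereby decided. The early ones are due before $\theta+x/2$. Erase their marks, and make a second pass on them with $\sigma=\theta-x/4$. Now the early jobs are due before $\theta$ and are decided. The late ones have due dates in $I_{x/2}$, and we continue with them.

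After at most $L$ halvings we have $x\le\eta$. We then apply the greedy plan to $Z$. This costs at most $4\eta$, and the part of $Z$ that is due after $\theta$ becomes a greedy prefix of $Z$. Altogether we use $\OO(L\cdot L^2\cdot KL^{3/2})$ bits. The values of $x$ sum to at most $2$, so the cost grows by $\OO(\eta L^2)=\OO(\e L^2)c(d)$.
\end{proof}

\subsection{The search space}

\begin{lemma}\label{lm:class}
For $X$ as in Lemma~\ref{lm:cut} we can construct a family $\F(X)$ in time $2^{\OO(KL^{11/2})}$ such that every plan $d$ for $X$ is covered by a plan of cost at most $(1+\OO(\e L^3))c(d)$ whose tails all belong to $\F(X)$.
\end{lemma}
\begin{proof}
Let $\F_0(X)$ be the family of greedy prefixes of $X$, and let
\[
\F_{h+1}(X)=\bigcup_{S\in\mathcal C(X)}\Big(\F_h(S)\cup\{S\cup T:T\in\F_h(X\setminus S)\}\Big).
\]
Let $\beta=1+\OO(\e L^2)$ be the factor in Lemma~\ref{lm:cut}. We claim that every $d\in[0,H]^X$ is covered by a plan in $[0,H]^X$ with all tails in $\F_h(X)$ and cost at most
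\[
\beta^hc(d)+2|X|(2/3)^hH .
\]
For $h=0$ take the greedy plan. To pass from $h$ to $h+1$, apply Lemma~\ref{lm:cut} with time scaled by $H$. We obtain $d'$ and a tail $S=T_{d'}(\theta H)\in\mathcal C(X)$. Apply the induction hypothesis to $d'$ on $X\setminus S$ with horizon $\theta H$, and to $d'-\theta H$ on $S$ with horizon $(1-\theta)H$. Then add $\theta H$ to the dates of $S$ again. The combined plan covers $d'$ and has its tails in $\F_{h+1}(X)$. Both horizons are at most $2H/3$, so it costs at most $\beta^hc(d')+2|X|(2/3)^{h+1}H$, as required.

Finally, take $H=\max_jd_j\le c(d)$ and $h=\OO(L)$ with $4\e^{-2}(2/3)^h\le\e$.
\end{proof}

\begin{theorem}\label{thm:ptas}
For every $0<\e\le1/2$, a $(1+\e)$-approximation for the total weighted completion time on a machine of given varying speed can be computed deterministically in time
\[
2^{\OO(\e^{-2/3}\log^9(1/\e))}\cdot n+\OO(n\log n).
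\]
\end{theorem}
\begin{proof}
Compute the classes of Lemma~\ref{lm:glue}. Compute the families $\F(X_i)$, with weights scaled by $1/\omega_i$, and add $\emptyset$ and $X_i$ to them. Put $r=3L+3$. Let \emph{layer} $k$ consist of all sets $\bigcup_{i\le k}T_i$ with $T_i=X_i$ for $i\le k-r$ and $T_i\in\F(X_i)$ for $k-r<i\le k$. Each layer has $2^{\OO(KL^{13/2})}$ sets. A set of layer $k>1$ that avoids $X_k$ also belongs to layer $k-1$. Going through the layers from the last to the first, we compute a shortest chain in which any two consecutive sets share a layer. This takes time $2^{\OO(KL^{13/2})}n$.

To bound its length, start with the completion times of an optimal schedule. Apply Lemma~\ref{lm:glue}(iii), and then Lemma~\ref{lm:class} to each class. Next enlarge every non-empty tail: if $X_k$ is the highest class that it meets, add all classes $X_i$ with $i\le k-r$. The tails remain nested, and the added weight is at most $8\e^{-2}2^{-r}\omega_k=\e\omega_k$. The enlarged tail lies in layer $k$. By Observation~\ref{obs:chain} we have a chain whose length is within a factor $1+\OO(\e L^3)$ of the optimum.

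Between consecutive sets $S\supset S'$ of this chain, insert the sets obtained from $S$ by deleting, from the top down, the classes above the highest class that meets $S'$ (all classes if $S'=\emptyset$). The length does not increase, and consecutive sets now share a layer.

The theorem follows on replacing $\e$ by a power of $1/8$ of order $\e/\log^3(1/\e)$.
\end{proof}

As in~\cite{MV}, the sets that we search do not depend on the speed function.

\section{The exponent is larger than one half}\label{sec:lower}

This section has its own notation. We rely on the following known fact. There is a polynomial-time reduction from 3-SAT with $m$ clauses to 3-SAT with $M\le m\log^{\OO(1)}m$ clauses and boundedly many occurrences of each variable. It preserves satisfiability, and it maps unsatisfiable formulas to formulas in which every assignment violates $\Omega(M)$ clauses~\cite{Dinur,PY}. Under ETH, 3-SAT cannot be solved in time $2^{o(m)}$~\cite{IPZ}. So these two cases cannot be distinguished in time $2^{\OO(M^{1-\delta})}$ for any fixed $\delta>0$.

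\subsection{An orientation problem}

Consider a multigraph in which each edge $e$ has a positive integer value $\omega_e$ and each vertex has a non-negative integer target. An orientation \emph{satisfies} a vertex if the values of the entering edges sum to its target. The following construction resembles the hardness proof for graph balancing~\cite{EKS}.

\begin{lemma}\label{lm:orient}
From a formula as above we can construct a multigraph with $\Theta(M)$ vertices and edges and with bounded degrees, values and targets. If the formula is satisfiable, some orientation satisfies all vertices. Otherwise every orientation leaves $\Omega(M)$ vertices unsatisfied.
\end{lemma}
\begin{proof}
By repeating literals, assume that every clause has exactly three. For a variable with $k$ occurrences, create a vertex of target $k$ for each of its two literals, and join them by an edge of value $k$. For a clause $C$, create vertices $C^+$ and $C^-$ of targets $3$ and $2$, joined by two unit edges. For every occurrence of a literal in $C$, join the literal to $C^+$ and its negation to $C^-$ by unit edges.

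Given a satisfying assignment, a true literal receives the variable's edge and sends its other edges, and a false literal does the opposite. If $C$ has $s\ge1$ true literals, we direct $3-s$ of its two parallel edges to $C^+$ and the rest to $C^-$. This satisfies all vertices.

Conversely, call a literal true if it receives the variable's edge. Suppose that $C^+$ and the literals of $C$ are satisfied. Then $C^+$ receives an edge from some literal, and this literal can meet its target only if it is true. So each violated clause has an unsatisfied vertex in the closed neighborhood of $C^+$.
\end{proof}

\subsection{The scheduling instance}

Let $D$ be the least integer with $D^{250}\ge M$. We assume that $D$ is large and put
\[
N=D^{250},\quad a=D^{41},\quad Z=D^2a^2,\quad A=D^5,\quad Q=D^6,\quad G=a^2/D,\quad R=32a^3/A .
\]
Note that $N=Z^2a^2=\Theta(M)$. Each edge will get two jobs whose volumes contain a \emph{label}. The gap in the objective will allow the work completed with each job to deviate from its intended value by about $a$ on average. Labels at distance $a$ from one another would need a range of $Na$, and this leads to the exponent $1/2$. We make do with a range of $\OO(Na/D)$.

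\paragraph{Zones and cables.}
Distribute the vertices evenly among $Z$ \emph{zones}. Add isolated unit edges, with targets $0$ and $1$, until the number of edges between any two zones, and within any zone, is a multiple of $a^2$. Then add such edges within the first zone until the total is a multiple of $QDa^2$. Each zone still has $\OO(N/Z)$ vertices.

Subdivide every edge $e$ twice. The three pieces have value $\omega_e$. The two new vertices have target $\omega_e$ and lie in the zones of their old neighbors. If both are satisfied, the three pieces are oriented alike, so the conclusion of Lemma~\ref{lm:orient} remains true. The outer pieces are \emph{local edges}, and the middle piece is a \emph{wire}.

Partition the wires into \emph{cables} of $a^2$ wires that join the same zones. Partition the cables arbitrarily into $B$ \emph{bundles} of $D$ cables. Then $Q$ divides $B$, and $BDa^2=\Theta(N)$. A wire has indices $(b,i,\ell,p,r)$, counted from zero: its bundle $b<B$, its cable $i<D$, its \emph{level} $\ell<a$, and two further indices $p<a/A$ and $r<A$. Its \emph{lane} is $\nu=Ap+r<a$. The wires of a cable are ordered by level, and within a level by lane, alternately upwards and downwards. Thus the lanes of consecutive wires differ by at most $1$.

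\paragraph{Labels.}
Let $\chi(y)=y+Q^2y^2$. The label of a wire is
\begin{equation}\label{eq:label}
(rB+b)R+8a^2p+(G+4Da)\,i+D^9a\,\chi(b\bmod Q)+\ell .
\end{equation}
We call $rB+b$ its \emph{block}. The other terms sum to less than $R/4$, so all wire labels are below $ABR=\OO(Na/D)$.

Choose a sufficiently large multiple $X=\Theta(Na/D)$ of $10$, so that the wire labels are at most $X/10$. We reserve the label $X/5$ for \emph{fillers}. Local edges get multiples of $4Da^3$ in $[3X/10,2X/5]$ as labels, distinct within each zone. This is possible because $(N/Z)Da^3=Na/D$.

\paragraph{Slots.}
Every incidence of a vertex and an edge is a \emph{slot} with the label of that edge. We arrange the slots in a sequence, zone by zone, with $N/Z$ filler slots between consecutive zones. The slots of a vertex are consecutive. Each of the two ends of a cable forms a contiguous \emph{stretch}. It consists of $a^2$ filler slots, the slots of the $a^2$ subdivision vertices in the order of their wires, and another $a^2$ filler slots. The order is otherwise arbitrary. There are $\Theta(N)$ slots, and $x_t$ denotes the label of slot $t$.

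\paragraph{Jobs.}
Let $U$ be a sufficiently large constant multiple of $X$. An edge $e$ with label $x$ has a \emph{short} job of volume $U+x$ and a \emph{long} job of volume $U+x+\omega_eX$. Each filler slot has a job of volume $U+X/5$. Thus there are as many jobs as slots, and each job inherits a label. We set $w_j=v_j+u_j$. Here $u_j=(Z-k)/(aZ)$ for the jobs of local edges in zone $k\in\{1,\dots,Z\}$, and $u_j=0$ otherwise. In particular, $0\le u_j\le1/a$.

\paragraph{Speeds.}
Let $P_t$ be $\sum_{s\le t}(U+x_s)$ plus $X$ times the total target of the vertices whose slots are all among the first $t$. If slots $t$ and $t+1$ belong to one vertex, let $\mathcal M_t$ consist of the points $P_t+kX$ for the integers $k$ from $0$ to its target. For all other $t$, including $t=0$, let $\mathcal M_t=\{P_t\}$. The points of these sets are \emph{milestones}. Let $g(y)$ be the distance from $y$ to the nearest milestone, and put
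\[
f(y)=2y+g(y).
\]
This function has slopes $1$ and $3$, so the machine has speeds $1$ and $1/3$. After scaling, all data are integers bounded by a polynomial in $N$.

Let $V_j$ be the work done when $j$ completes, and let $E=\sum_jg(V_j)$. As in earlier hardness proofs with weights equal to volumes~\cite{WSC}, we use that $2\sum_jv_jV_j$ does not depend on the order. The cost of a schedule is
\begin{equation}\label{eq:cost}
v(J)^2+\sum_jv_j^2+2\sum_ju_jV_j+\sum_jw_jg(V_j).
\end{equation}
Let $\bar u_t$ be the value $u_j$ of the jobs of the edge of slot $t$, and $0$ for a filler slot. Define
\[
T_0=v(J)^2+\sum_jv_j^2+2\sum_t\bar u_tP_t=\OO(N^2U^2).
\]

\begin{observation}\label{obs:yes}
If the formula is satisfiable, some schedule costs at most $T_0+\OO(NU/a)$.
\end{observation}
\begin{proof}
Take an orientation that satisfies all vertices. Put the long job of each edge into the slot at its head and the short job into its other slot. Put the fillers into the filler slots. The job in slot $t$ then ends at a point of $\mathcal M_t$, which is within $\OO(X)$ of $P_t$.
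\end{proof}

\subsection{Cheap schedules respect the slots}

Consider any schedule. Suppose that a job starts and ends within $X/10$ of milestones, measured in work. Since $U/X$ is large, these milestones lie in $\mathcal M_{t-1}$ and $\mathcal M_t$ for some $t$. We then say that the job \emph{occupies} slot $t$, and we let $z_{t-1}$ and $z_t$ be the signed offsets of its start and end from the milestones. No two jobs occupy the same slot. Jobs in adjacent slots are consecutive in the schedule, so $z_t$ is well defined. At most $20E/X$ jobs occupy no slot, and equally many slots are empty.

For an occupied slot $t$, let $\delta_t$ be the label of its job minus $x_t$. Then $\delta_t\equiv z_t-z_{t-1}\pmod X$. As $|\delta_t|\le2X/5$ and $|z_t-z_{t-1}|\le X/5$, we have
\begin{equation}\label{eq:delta}
\delta_t=z_t-z_{t-1},\qquad\text{and hence}\qquad\sum_t|\delta_t|\le2E .
\end{equation}
A slot of an edge is \emph{wrong} if it is not occupied by a job of that edge. In what follows $0<\gamma<1$ is fixed, the hidden constants do not depend on $\gamma$, and $D$ is large in terms of $\gamma$.

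\begin{lemma}\label{lm:zones}
If the schedule costs at most $T_0+\gamma NUa$, then $E=\OO(\gamma Na)$, and $\OO(\gamma N)$ slots of local edges are wrong.
\end{lemma}
\begin{proof}
A local slot without a local job is empty or has $|\delta_t|\ge X/10$. So there are $\OO(E/X)$ such slots. Assign the remaining local jobs to them arbitrarily, and let $t(j)$ be the resulting bijection from local jobs to local slots. Then
\[
\sum_ju_jV_j\ge\sum_{j\text{ local}}u_jP_{t(j)}-\OO(NU/a)(1+E/X).
\]
Let $q_k$ be the number of jobs from zones $1,\dots,k$ that are assigned to later zones. Equally many are assigned in the opposite direction. Write $u_j$ as a sum of terms $1/(aZ)$, one for each $k<Z$ such that $j$ comes from zones $1,\dots,k$. Values $P_t$ in different zones differ by at least $NU/Z$, so
\[
\sum_{j\text{ local}}u_jP_{t(j)}-\sum_t\bar u_tP_t\ge\frac1{aZ}\cdot\frac{NU}Z\sum_kq_k=aU\sum_kq_k .
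\]
Since $w_j\ge U$ and $N/(aX)=\OO(D/a^2)$, Equation~\eqref{eq:cost} shows that the cost is at least
\[
T_0+UE/2+2aU\sum_kq_k-\OO(NU/a).
\]
Hence $E=\OO(\gamma Na)$ and $\sum_kq_k=\OO(\gamma N)$. A wrong local slot is empty, or has $|\delta_t|\ge4Da^3$, or holds a local job of another zone. By \eqref{eq:delta} there are at most $\OO(E/(Da^3))+2\sum_kq_k$ such slots.
\end{proof}

\subsection{Cheap schedules respect the cables}

The labels of wires are too close together for the preceding argument. We show in turn that their jobs stay in their blocks, that they stay in their cables, and that most of them stay in their levels.

\begin{lemma}\label{lm:cables}
In any schedule, $\OO(E/a+\sqrt{NE/a})$ slots of wires are wrong.
\end{lemma}
\begin{proof}
For a cable $c$, let $E_c$ be the sum of $|z_t|$ over the occupied slots of its two stretches. For a bundle $b$, let $E_b$ be the sum of these values over its cables. Discard every bundle that has an empty slot in its stretches or has $E_b>Da^3$. These are $\OO(E/(Da^3))$ bundles, with $\OO(E/a)$ wire slots in total. Fix one of the other bundles, $b$.

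Consider a slot in one of its stretches, other than the first. By \eqref{eq:delta}, $|\delta_t|\le Da^3$. So if it is a wire slot it holds the job of a wire, and otherwise $\delta_t=0$. In particular, the offset is constant along each sequence of $a^2$ fillers.

For a cable $c$, let $\zeta_s$ be the sum of the offsets after the two slots of its $s$-th wire. Let $\zeta_0$ be the sum of the offsets before the slots of its first wire. Then $\zeta_s-\zeta_{s-1}$ is the sum of $\delta_t$ over the two slots of wire $s$, and
\[
a^2|\zeta_0|+\sum_{s=1}^{a^2}|\zeta_s|+a^2|\zeta_{a^2}|\le E_c .
\]
From now on, sums over $t$ run over wire slots only. Let $\nu_t$ be the lane of slot $t$. We obtain
\begin{equation}\label{eq:three}
\Big|\sum_{t\in c}\delta_t\Big|\le\frac{E_c}{a^2},\qquad
\Big|\sum_{t\in c}\nu_t\delta_t\Big|\le E_c,\qquad
\sum_{s=1}^{a^2}|\zeta_s-\zeta_0|\le E_c .
\end{equation}
The second inequality follows by summation by parts, as lanes are below $a$ and change by at most $1$. By the first, $|\sum_t\delta_t|\le Da$ over any set of cables of the bundle. For each index, $\Delta$ denotes the value of the job in a slot minus the value of the slot.

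\emph{Step 1: every job is in its own block.} This step uses the convexity argument of Behrend~\cite{Beh}. Labels of blocks at distance $h\ge1$ differ by at least $hR/2$. So the block distances between jobs and slots sum to at most $4E_b/R<Q$ over the bundle. Hence some number $k<Q$ of its slots hold a job of another block, each at distance less than $Q$. Since $Q$ divides $B$, these jobs come from bundles whose residues $y_1,\dots,y_k$ modulo $Q$ differ from $y=b\bmod Q$. They take the place of $k$ jobs of bundle $b$.

Modulo $G$, the label \eqref{eq:label} equals $D^9a\,\chi(b\bmod Q)$ plus the term $4Dai+\ell<4D^2a$. Therefore
\[
D^9a\sum_{h=1}^k(\chi(y_h)-\chi(y))
\]
is within $Da+4QD^2a<D^9a$ of a multiple of $G$. Its absolute value is at most $D^9aQ^5=G/D$, so it is zero. Then $\sum_h(y_h-y)$ is divisible by $Q^2$ and smaller than $Q^2$ in absolute value. It follows that $\sum_h(y_h-y)=0$ and $\sum_h(y_h^2-y^2)=0$. Thus $\sum_h(y_h-y)^2=0$, and $k=0$.

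So the jobs of the bundle are permuted among its slots, and the permutation preserves $r$. With $\phi=(G+4Da)i+\ell\in[0,2a^2]$ we have $\delta_t=8a^2\Delta p_t+\Delta\phi_t$.

\emph{Step 2: few jobs change the index $p$.} We sum over the bundle. Since $r$ is preserved, $\sum_tr_t\delta_t=0$. For every permutation,
\[
\sum_tp_t\Delta p_t=-\frac12\sum_t(\Delta p_t)^2,\qquad
\sum_tp_t\Delta\phi_t=-\sum_t(\phi_t+\Delta\phi_t)\Delta p_t .
\]
Hence $|\sum_t\nu_t\delta_t|\ge A(4a^2-2a^2)\sum_t|\Delta p_t|$, and \eqref{eq:three} gives
\begin{equation}\label{eq:phase}
\sum_t|\Delta p_t|\le\frac{E_b}{2Aa^2}\le\frac a{2D^4}.
\end{equation}

\emph{Step 3: every job is in its own cable.} Otherwise, for some $i_0$, the slots of the cables $i\le i_0$ hold $k\ge1$ jobs of higher cables in place of $k$ of their own. Summing over these slots, we get $Y:=\sum_t\Delta i_t\ge k$ and $|\sum_t\Delta\ell_t|\le ak\le aY$. Thus
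\[
\sum_t\delta_t=8a^2\sum_t\Delta p_t+GY+\xi,\qquad\text{where }3DaY\le\xi\le5DaY .
\]
The left side is at most $Da$ in absolute value. With \eqref{eq:phase} this gives $GY\le4a^3/D^4$, that is, $Y\le4a/D^3$. So $3Da\le\xi\le20G/D\le G/2$. But the left side is congruent to $\xi$ modulo $G$, a contradiction.

\emph{Step 4: few jobs change their level.} Fix a cable $c$. Its jobs are permuted among its slots, and $\delta_t=8a^2\Delta p_t+\Delta\ell_t$. We claim that at most $4\sqrt{aE_c}$ of its slots have $\Delta\ell_t\ne0$.

Let $F(s)$ be the sum of $\Delta\ell_t$ over the slots of the first $s$ wires. These slots have the lowest levels, so $F(s)\ge0$. Moreover, $F(s)\equiv\zeta_s-\zeta_0\pmod{8a^2}$, and $F$ changes by at most $2a$ in each step. If $F$ ever exceeds $4a^2$, then at least $a$ of its values lie in $[2a^2,4a^2]$. In that case $E_c\ge2a^3$ by \eqref{eq:three}, and the claim is trivial. Otherwise \eqref{eq:three} gives $\sum_sF(s)\le E_c$.

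Write $F=\sum_{k=1}^{a-1}F_k$, where $F_k$ is defined like $F$ with the indicator of $\ell\ge k$ in place of $\ell$. Each $F_k$ is non-negative, starts at zero, and changes by at most $2$ in each step. The value $n_k=F_k(ka)$ counts the jobs of level at least $k$ in slots of level below $k$, and equally many jobs cross in the other direction. It follows that $\sum_sF_k(s)\ge n_k^2/4$, and so $\sum_kn_k^2\le4E_c$. The number of slots with $\Delta\ell_t\neq0$ is at most $2\sum_kn_k\le4\sqrt{aE_c}$, as claimed.

A wrong wire slot of our bundle has $\Delta p_t\ne0$ or $\Delta\ell_t\ne0$. Over all bundles that were not discarded, \eqref{eq:phase} bounds the number of the former by $E/a$. There are $\OO(N/a^2)$ cables, so by the Cauchy--Schwarz inequality the number of the latter is $\OO(\sqrt{NE/a})$.
\end{proof}

\begin{theorem}\label{thm:lower}
Unless ETH fails, the total weighted completion time on a machine of given varying speed has no approximation scheme with running time $2^{\OO(\e^{-0.501})}$ times a polynomial in the input size. This holds even if the speed function is given explicitly and takes only the values $1$ and $1/3$.
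\end{theorem}
\begin{proof}
Suppose that some schedule costs at most $T_0+\gamma NUa$. By Lemmas~\ref{lm:zones} and~\ref{lm:cables}, only $\OO(\sqrt\gamma N)$ slots are wrong. Orient each edge without a wrong slot towards the slot of its long job, and orient the other edges arbitrarily.

Consider a vertex none of whose edges has a wrong slot, and let $s+1,\dots,t$ be its slots. Since $\mathcal M_s=\{P_s\}$ and $\mathcal M_t=\{P_t\}$, the jobs in these slots have total volume within $X/5$ of $P_t-P_s$. Hence the entering values sum to the target. So only $\OO(\sqrt\gamma N)$ vertices are unsatisfied. For a sufficiently small constant $\gamma$, Lemma~\ref{lm:orient} shows that the formula is satisfiable.

Together with Observation~\ref{obs:yes}, this means that a $(1+\e)$-approximation decides satisfiability for some
\[
\e=\Theta\Big(\frac{NUa}{N^2U^2}\Big)=\Theta\Big(\frac D{N^2}\Big)=\Theta(N^{-499/250}).
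\]
Since $0.501\cdot499/250<1$, a scheme as in the statement would distinguish the two cases in time $2^{\OO(M^{1-\delta})}$ for some $\delta>0$.
\end{proof}

\section{Conclusion}

Scheduling on a machine of varying speed can be approximated in time subexponential in $1/\e$. Under ETH, the best exponent $c$ in a running time $2^{(1/\e)^{c+o(1)}}$ times a polynomial satisfies $0.501\le c\le2/3$. In this sense the problem lies strictly between $\ell_q$-norm load balancing and makespan minimization.

We have not determined $c$, and we did not optimize the parameters of the reduction. Our algorithm is based on exchanges between jobs of nearly equal volume. A better bound might come from combining a few large exchanges with many small ones that compensate for them, although Theorem~\ref{thm:lower} limits what can be gained in this way.

\end{document}
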